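\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz-cd,hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\MS}{M\mathit{String}}
\newcommand{\BS}{B\mathit{String}}
\newcommand{\tmf}{\mathit{tmf}}
\newcommand{\Sq}{\mathrm{Sq}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{intromain}{Theorem \ref{thm:main}}
\newtheorem*{introT}{Theorem \ref{thm:T}}
\newtheorem*{introvanish}{Theorem \ref{thm:vanish}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{On a second-order splitting of the string orientation}
\author{Claude}
\date{Autonomous unpublished manuscript}

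\begin{document}

\begin{abstract}
In the 1960s, Anderson, Brown and Peterson showed that $ko$ is a summand of $M\mathit{Spin}$ at the prime $2$. It is an old conjecture that $\tmf$ is likewise a summand of $\MS$. We do not settle this conjecture, but we prove it to second order: the obstruction has Adams filtration at least three, and the string orientation splits on the $E_3$-page of the Adams spectral sequence with any coefficients. We deduce a spectrum-level splitting after smashing with any connective spectrum of finite type whose cohomology is free over $E(Q_0,Q_1,Q_2)$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper proves a partial splitting of the string orientation $\MS\to\tmf$ at the prime $2$ (Theorem \ref{thm:main}). Section \ref{sec:motivation} describes the splitting conjecture, what is known about it, and how far we get. Section \ref{sec:summary} outlines the proof.

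\subsection{Motivation}\label{sec:motivation}

\subsubsection{Splittings of bordism spectra}
At the prime $2$, the classical bordism groups are computed by splitting Thom spectra into familiar pieces. The spectra $MO$ and $MSO$ are wedges of Eilenberg--Mac Lane spectra. Anderson, Brown and Peterson split $M\mathit{Spin}$ into connective covers of real $K$-theory and Eilenberg--Mac Lane spectra \cite{ABP}. The summands containing the bottom cell are $H\F_2$, $H\mathbb{Z}$ and $ko$, respectively.

\subsubsection{The string orientation}
The next Thom spectrum in this sequence is $\MS=MO\langle 8\rangle$. Ando, Hopkins and Rezk \cite{AHR} refined the Witten genus to a map of ring spectra
\[\sigma:\MS\longrightarrow\tmf .\]
The following is the $2$-primary form of \cite[Conjecture 1.1.1]{DevThom}.

\begin{conjecture}\label{conj}
At the prime $2$, the map $\sigma$ has a section as a map of spectra.
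\end{conjecture}

Let $F$ be the fiber of $\sigma$. The conjecture says that the boundary map
\[\partial:\tmf\longrightarrow\Sigma F\]
is null.

\subsubsection{Earlier work}
Bahri--Mahowald \cite{BM} and Pengelley \cite{Pengelley} studied the cohomology of $\MS$. Their work shows that $H^*\tmf$ is a summand of $H^*\MS$ over the Steenrod algebra. Equivalently, $\partial$ has Adams filtration at least $2$, and so $\sigma$ splits on the $E_2$-page of the Adams spectral sequence. Gorbounov and Mahowald \cite{GM} computed with that spectral sequence in a finite range of dimensions.

The map $\sigma$ is surjective on homotopy groups, by work of Hopkins--Mahowald and Devalapurkar \cite{DevAHR}. Devalapurkar has also derived Conjecture \ref{conj} from several other conjectures and an additional hypothesis \cite{DevThom}. After $K(2)$-localization, Laures--Schuster \cite{LS} and Tokic \cite{Tokic} have split certain extensions of $\MS$.

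The work closest to ours is Baker's \cite{Baker}. He considers the Thom spectrum $Mj_3$ over the free infinite loop space on the $15$-skeleton of $\BS$, and he uses Dyer--Lashof operations to exhibit $H_*\tmf$ as a retract of $H_*Mj_3$.

\subsubsection{A second-order splitting}
We do not prove Conjecture \ref{conj}. We show that the first obstruction to realizing the algebraic splitting vanishes in all degrees. We also show that this is the only obstruction when the $Q_0$-, $Q_1$- and $Q_2$-Margolis homology of the coefficients is zero.

Throughout, spectra are $2$-complete and bounded below, with mod $2$ homology of finite type. Homology has coefficients in $\F_2$, and $A$ is the Steenrod algebra. We write $E_r(Z,X)$ for the Adams spectral sequence converging to $[Z,X]_*$.

\begin{intromain}
There is a map of $A_*$-comodule algebras $\theta:H_*\tmf\to H_*\MS$ with $\sigma_*\theta=1$, and the following statements hold.
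\begin{enumerate}
\item The map $\partial$ has Adams filtration at least $3$.
\item For all $Y$ and $Z$, the map $\theta$ commutes with $d_2$ and induces a natural section of
\[\sigma_*:E_3(Z,\MS\wedge Y)\to E_3(Z,\tmf\wedge Y).\]
\item If $H^*Y$ is free over $E(Q_0,Q_1,Q_2)$, then $\sigma\wedge Y:\MS\wedge Y\to\tmf\wedge Y$ has a section.
\item Conjecture \ref{conj} holds if and only if some self-map of $\MS$ agrees with $\theta\sigma_*$ on $Q_i$-Margolis homology for $i=0,1,2$, or else agrees there with $\theta'\sigma_*$ for another comodule section $\theta'$ of $\sigma_*$.
\end{enumerate}
\end{intromain}

The existence of $\theta$ is not new \cite{Pengelley,Baker}. As far as we know, statements (1)--(4) are.

\subsection{Summary of the paper}\label{sec:summary}

The class $d_2(\theta)$ lies in $\Ext^{2,1}_{A_*}(H_*\tmf,H_*\MS)$. We do not compute this group. We compare with a third spectrum instead, and a dimension count forces the class to vanish.

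Section \ref{sec:background} collects what we need about homology operations and Margolis homology. In Section \ref{sec:T}, we replace Baker's free infinite loop space by a free $16$-fold loop space, and call its Thom spectrum $T$. Sixteen loops are enough to carry out Baker's construction of a section in homology. They are also few enough that the image of $H_*T$ in $H_*\MS$ is no larger than $H_*\tmf$.

\begin{introT}
There is a map $j:T\to\MS$ such that $\sigma_*j_*:H_*T\to H_*\tmf$ has a section as a map of comodule algebras, and $\ker(\sigma_*j_*)=\ker(j_*)$.
\end{introT}

In Section \ref{sec:compare}, we deduce parts (1) and (2) of the main theorem by naturality.

In Section \ref{sec:remaining}, we turn to the higher obstructions. The Margolis homology of $\MS$ can be nonzero only for $Q_0$, $Q_1$, $Q_2$ and $P^1_2$. The last of these corresponds to multiplication by $g\in\Ext_A^{4,24}(\F_2,\F_2)$. A $d_3$-differential kills $g^6$ in the Adams spectral sequence for $\tmf$, and this gives a vanishing theorem whose bound matches part (1).

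\begin{introvanish}
Let $Z$ be a $\tmf$-module. Let $W$ be a spectrum whose $P^s_t$-Margolis homology vanishes for all $s<t$ with $(s,t)\neq(1,2)$. Then every map $Z\to W$ of Adams filtration at least $3$ is null.
\end{introvanish}

Parts (3) and (4) follow from this theorem.

\section{Background}\label{sec:background}

\subsection{The homology of $\tmf$}

Let $\Sq^i_*$ be the operation on homology dual to $\Sq^i$, and put $\Sq_*=\sum_i\Sq^i_*$. On the homology of a ring spectrum, $\Sq_*$ is a ring homomorphism. A linear map between homologies is a map of $A_*$-comodules exactly when it commutes with $\Sq_*$.

Let $\zeta_n$ be the conjugate of Milnor's generator $\xi_n$. The coproduct is $\Delta\zeta_n=\sum_i\zeta_i\otimes\zeta_{n-i}^{2^i}$, and $\langle\Sq^{2^i-1},\zeta_i\rangle=1$. Hence $\Sq_*\zeta_n=\sum_i\zeta_{n-i}^{2^i}$.

\begin{theorem}[Hopkins--Mahowald; see \cite{Mathew}]\label{thm:Htmf}
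We have $H^*\tmf\cong A/\!/A(2)$, and
\[H_*\tmf\cong\F_2[\zeta_1^8,\zeta_2^4,\zeta_3^2,\zeta_4,\zeta_5,\dots]\subset A_* .\]
\end{theorem}

For $a\ge4$ and $0\le b\le a$, let
\[z_{a,b}=\zeta_{a-b}^{2^b}\in H_{2^a-2^b}\tmf .\]
Then $z_{a,a}=1$ and $z_{a+1,b+1}=z_{a,b}^2$. The polynomial generators are $z_{4,3}$, $z_{4,2}$, $z_{4,1}$ and the $z_{a,0}$. The formula for $\Sq_*\zeta_n$ gives
\begin{equation}\label{eq:z}
\Sq_*z_{a,b}=\sum_{c=b}^{a}z_{a,c}.
\end{equation}

\subsection{Operations in the homology of $\E_n$-rings}

For a spectrum $W$ and $2\le n\le\infty$, let
\[D^{(n)}W=S^{n-1}_+\wedge_{\Sigma_2}(W\wedge W).\]
If $\{u_\alpha\}$ is an ordered basis of $H_*W$, then $H_*D^{(n)}W$ has a basis consisting of
\[e_m\otimes u_\alpha\otimes u_\alpha,\qquad e_0\otimes u_\alpha\otimes u_\beta,\qquad e_{n-1}\otimes(u_\alpha\otimes u_\beta+u_\beta\otimes u_\alpha),\]
where $0\le m<n$ and $\alpha<\beta$. The third family is absent for $n=\infty$. For finite $n$ it spans the kernel of $H_*D^{(n)}W\to H_*D^{(\infty)}W$, and it already maps to zero in $H_*D^{(n+1)}W$.

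An $\E_n$-ring $R$ has a structure map $D^{(n)}R\to R$. The three families give the Dyer--Lashof operations
\[\mathsf{Q}_m:H_qR\to H_{2q+m}R\qquad(0\le m<n),\]
the product, and the Browder bracket. We use the sans serif letter to distinguish these operations from the Milnor primitives $Q_i$.

We will use the following standard properties \cite[Part III, \S1]{CLM}, \cite[Chapter III]{BMMS}. We have $\mathsf{Q}_0x=x^2$, $[1,x]=0$, and $\mathsf{Q}_m1=0$ for $m>0$. For $m<n-1$, the operation $\mathsf{Q}_m$ is additive and satisfies the Cartan formula
\[\mathsf{Q}_m(xy)=\sum_k\mathsf{Q}_kx\cdot\mathsf{Q}_{m-k}y .\]
If the $\E_n$-structure extends to an $\E_{n+1}$-structure, the bracket is zero.

We need the Nishida relations for the top operation as well as for the lower ones. Binomial coefficients with a negative upper entry are defined by the power series $(1+t)^l$.

\begin{lemma}\label{lem:nishida}
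Let $R$ be an $\E_{16}$-ring, and let $x\in H_qR$. For $0\le m\le14$,
\begin{equation}\label{eq:nishida}
\Sq_*\mathsf{Q}_mx=\sum_{i\ge0}\sum_{k=0}^{m}\binom{q-2i+k}{m-k}\mathsf{Q}_k\Sq^i_*x .
\end{equation}
The formula also holds for $m=15$ if $x$ lies in the image of $f_*$ for a map of spectra $f:W\to R$ such that all brackets of classes in the image of $f_*$ vanish.
\end{lemma}

\begin{proof}
For $\E_\infty$-rings, this is the Nishida relation of \cite[Theorem III.1.1]{BMMS} written in lower indices. Applying it to the free $\E_\infty$-ring on $W$ shows that the corresponding identity among the classes $e_k\otimes u\otimes u$ holds in $H_*D^{(\infty)}W$. So for $m<n$ it holds in $H_*D^{(n)}W$ up to an error in the span of the third family above.

For $m\le14$, take $W=R$ and $n=15$. The error vanishes in $H_*D^{(16)}R$. For $m=15$, take the given $W$ and $n=16$. The error maps to a sum of brackets in $H_*R$, and these vanish by hypothesis.
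\end{proof}

\subsection{The homology of $\BS$}

Give $BO$ the infinite loop structure coming from the Whitney sum. The Hopf algebra $H_*BO$ has exactly one nonzero primitive $p_n$ in each degree $n\ge1$. We have $p_{2n}=p_n^2$, and the $p_n$ with $n$ odd are algebraically independent.

\begin{theorem}[Kochman \cite{Kochman}]\label{thm:kochman}
In $H_*BO$,
\[\mathsf{Q}_mp_n=\binom{n+m-1}{m}p_{2n+m}.\]
\end{theorem}

\begin{theorem}[Stong \cite{Stong}]\label{thm:stong}
The map $H^*BO\to H^*\BS$ is surjective. The classes $1,w_8,w_{12},w_{14},w_{15}$ form a basis of $H^*\BS$ in degrees at most $15$.
\end{theorem}

So we may regard $H_*\BS$ as a subalgebra of $H_*BO$. Its elements of positive degree at most $15$ are primitive, because $\BS$ is $7$-connected. They are therefore spanned by $p_8$, $p_{12}$, $p_{14}$ and $p_{15}$.

\subsection{Margolis homology}

Let $P^s_t\in A$ be the Milnor basis element dual to $\xi_t^{2^s}$, so that $Q_i=P^0_{i+1}$. If $s<t$, then $(P^s_t)^2=0$, and an $A$-module $L$ has Margolis homology $H(L;P^s_t)$. We call $L$ \emph{$P^s_t$-acyclic} if this group is zero. All modules will be bounded below and of finite type. The Margolis homologies of $H_*X$ and $H^*X$ are dual, so either may be used to test acyclicity.

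\begin{theorem}[\cite{AM}, {\cite[Chapters 13 and 19]{Margolis}}]\label{thm:AM}
An $A$-module is free if and only if it is $P^s_t$-acyclic for all $s<t$. Free modules are injective among bounded below modules.
\end{theorem}

\begin{lemma}\label{lem:tensor}
If $L$ is $P^s_t$-acyclic, then so is $L\otimes L'$ for every $A$-module $L'$.
\end{lemma}

\begin{proof}
Filter $L'$ by degree. The induced filtration of $L\otimes L'$ is finite in each degree, and its quotients are sums of suspensions of $L$.
\end{proof}

\section{An auxiliary Thom spectrum}\label{sec:T}

\subsection{The construction}

Working $2$-locally, let
\[V=S^8\cup e^{12}\cup e^{14}\cup e^{15}\]
be the $15$-skeleton of a minimal cell structure on $\BS$. Its inclusion extends to a $16$-fold loop map
\[\iota:\Omega^{16}\Sigma^{16}V\longrightarrow\BS .\]

\begin{definition}
Let $T$ be the Thom spectrum of $\iota$, and let $j:T\to\MS$ be the induced map.
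\end{definition}

By \cite[Chapter IX]{LMS}, $j$ is a map of $\E_{16}$-rings. The Thom isomorphisms identify $j_*$ with $\iota_*$.

\subsection{An upper bound for the image in homology}

Let $\Phi\subset H_*BO$ be the subalgebra generated by the primitives $p_{2^a-2^b}$ with $a\ge4$ and $0\le b<a$.

\begin{lemma}\label{lem:closed}
The subalgebra $\Phi$ is closed under $\mathsf{Q}_m$ for $0\le m\le15$.
\end{lemma}

\begin{proof}
By additivity and the Cartan formula, it is enough to check the generators. Let $n=2^a-2^b$. The coefficient in Theorem \ref{thm:kochman} is odd exactly when the binary expansions of $m$ and $n-1$ have no digit $1$ in common. The expansion of $n-1$ has a $1$ in each of the positions $0,\dots,a-1$ other than $b$. Since $m<16\le2^a$, the coefficient can be odd only for $m=0$ or $m=2^b$. These two cases give $p_{2^{a+1}-2^{b+1}}$ and $p_{2^{a+1}-2^b}$, which both lie in $\Phi$.
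\end{proof}

\begin{proposition}\label{prop:upper}
In every degree $n$, we have $\dim j_*(H_nT)\le\dim H_n\tmf$.
\end{proposition}

\begin{proof}
By a theorem of F.~Cohen \cite[Part III, Theorem 3.1]{CLM}, $H_*\Omega^{16}\Sigma^{16}V$ is generated by $H_*V$ under products, brackets and the operations $\mathsf{Q}_m$ with $m\le15$. The image of $H_*V$ lies in $\Phi$, and brackets vanish in $H_*BO$. By Lemma \ref{lem:closed}, the whole image of $\iota_*$ lies in $\Phi$.

Since $p_{2n}=p_n^2$, the algebra $\Phi$ is generated by $p_8$, $p_{12}$, $p_{14}$ and the $p_{2^a-1}$ with $a\ge4$. These have the same degrees as the polynomial generators of $H_*\tmf$.
\end{proof}

\subsection{The homology-level splitting}

Next we lift the classes $z_{a,b}$ to $H_*T$. The construction is the one Baker uses for $Mj_3$ in \cite{Baker}. We give a direct verification, because we must know that it works with only an $\E_{16}$-structure.

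In degrees at most $15$, the homology of $T$ agrees with that of the Thom spectrum over $V$. If $U$ is the Thom class, then $\Sq^iU=w_iU$ is nonzero for $i=8,12,14,15$. So $\sigma_*j_*$ is an isomorphism in degrees at most $15$. For $0\le b\le4$, let $x_{4,b}\in H_*T$ be the class that maps to $z_{4,b}$. Define the remaining classes inductively by
\begin{align*}
x_{a+1,b+1}&=x_{a,b}^2 &&(a\ge4,\ 0\le b\le a),\\
x_{5,0}&=\mathsf{Q}_1x_{4,0}+\mathsf{Q}_3x_{4,1}+\mathsf{Q}_7x_{4,2}+\mathsf{Q}_{15}x_{4,3},\\
x_{a+1,0}&=\mathsf{Q}_1x_{a,0} &&(a\ge5).
\end{align*}
The class $x_{a,b}$ has degree $2^a-2^b$, and $x_{a,a}=1$.

\begin{lemma}\label{lem:x}
For all $a\ge4$ and $0\le b\le a$, we have $\Sq_*x_{a,b}=\sum_{c=b}^ax_{a,c}$.
\end{lemma}

\begin{proof}
For $a=4$, this follows from \eqref{eq:z}. Suppose it holds for some $a\ge4$. Squaring gives the formula for $x_{a+1,b}$ when $b\ge1$. It remains to show that
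\begin{equation}\label{eq:goal}
\Sq_*x_{a+1,0}=x_{a+1,0}+\sum_{c=0}^ax_{a,c}^2 .
\end{equation}

Each term in the definition of $x_{a+1,0}$ has the form $\mathsf{Q}_mx_{a,b}$ with $m=2^{b+1}-1$ and $b<a$. We first check that \eqref{eq:nishida} applies to it. Only $\mathsf{Q}_{15}x_{4,3}$ needs comment. For this term, take $W$ in Lemma \ref{lem:nishida} to be the Thom spectrum over $S^8\subset V$. Its homology has basis $\{1,x_{4,3}\}$, so the only bracket that can occur is $[1,x_{4,3}]=0$.

By the inductive hypothesis, $\Sq^i_*x_{a,b}$ equals $x_{a,c}$ when $i=2^c-2^b$ with $b\le c\le a$, and is zero otherwise. With $q=2^a-2^b$, we have
\[q-2i=2^a-2^{c+1}+2^b\equiv2^b\pmod{2^{b+1}}.\]
Since $m-k<2^{b+1}$, the coefficient of $\mathsf{Q}_kx_{a,c}$ in \eqref{eq:nishida} is therefore
\[\binom{k+2^b}{2^{b+1}-1-k}\pmod 2 .\]
In positions $0,\dots,b$, the binary digits of the lower entry are the complements of those of $k$. The digits of the upper entry agree with those of $k$ below position $b$, and differ in position $b$. So the coefficient is odd exactly when $k$ has a $1$ in every position below $b$, that is, when $k=2^b-1$ or $k=2^{b+1}-1$. Hence
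\begin{equation}\label{eq:term}
\Sq_*\mathsf{Q}_{2^{b+1}-1}x_{a,b}=\sum_{c=b}^a\bigl(\mathsf{Q}_{2^{b+1}-1}x_{a,c}+\mathsf{Q}_{2^b-1}x_{a,c}\bigr).
\end{equation}

Suppose that $a=4$, and sum \eqref{eq:term} over $0\le b\le3$. For each $c$ the sum over $b$ telescopes. For $c\le3$ it leaves $\mathsf{Q}_{2^{c+1}-1}x_{4,c}+x_{4,c}^2$. For $c=4$ it leaves $\mathsf{Q}_{15}1+1=1$. This proves \eqref{eq:goal}.

Suppose that $a\ge5$, and take $b=0$ in \eqref{eq:term}. For $c\ge1$ the class $x_{a,c}$ is a square, so $\mathsf{Q}_1x_{a,c}=0$ by the Cartan formula. Again we obtain \eqref{eq:goal}.
\end{proof}

\begin{theorem}\label{thm:T}
The map $\sigma_*j_*:H_*T\to H_*\tmf$ has a section $\theta_T$ as a map of comodule algebras, and $\ker(\sigma_*j_*)=\ker(j_*)$.
\end{theorem}

\begin{proof}
Define an algebra map $\theta_T$ by sending each polynomial generator $z_{a,b}$ to $x_{a,b}$. The squaring relations show that $\theta_T(z_{a,b})=x_{a,b}$ for all $a$ and $b$. By \eqref{eq:z} and Lemma \ref{lem:x}, $\theta_T$ commutes with $\Sq_*$.

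The composite $\sigma_*j_*\theta_T$ is dual to an endomorphism of the cyclic module $A/\!/A(2)$ that fixes the generator. So it is the identity.

In particular, $\sigma_*$ maps $j_*(H_*T)$ onto $H_*\tmf$. By Proposition \ref{prop:upper}, it does so bijectively. The two kernels are therefore equal.
\end{proof}

Put $\theta=j_*\theta_T$. Then $\theta$ is a map of comodule algebras with $\sigma_*\theta=1$. For every $x\in H_*T$, the class $x-\theta_T\sigma_*j_*x$ lies in $\ker(\sigma_*j_*)=\ker(j_*)$. Thus
\begin{equation}\label{eq:factor}
j_*=\theta\,\sigma_*j_* .
\end{equation}

\begin{remark}
The argument leaves no freedom in the number of loops. The definition of $x_{5,0}$ uses $\mathsf{Q}_{15}$, which needs $16$ loops. With $17$ loops, the image in $H_*BO$ would contain $\mathsf{Q}_{16}p_{15}=p_{23}^2$, which is not in $\Phi$.
\end{remark}

\section{Comparing the Adams spectral sequences}\label{sec:compare}

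\subsection{The first differential}

The comodule maps $\theta_T\otimes H_*Y$ and $\theta\otimes H_*Y$ induce maps of $E_2$-pages, which we again call $\theta_T$ and $\theta$. Equation \eqref{eq:factor} holds on $E_2$-pages as well.

\begin{proposition}\label{prop:d2}
For all $Y$ and $Z$, the map $\theta:E_2(Z,\tmf\wedge Y)\to E_2(Z,\MS\wedge Y)$ commutes with $d_2$.
\end{proposition}

\begin{proof}
The maps $j_*$ and $\sigma_*$ commute with $d_2$, since they come from maps of spectra. For any class $y$, equation \eqref{eq:factor} gives
\[d_2(\theta y)=j_*d_2(\theta_Ty)=\theta\,\sigma_*j_*d_2(\theta_Ty)=\theta\,d_2(\sigma_*j_*\theta_Ty)=\theta\,d_2(y).\qedhere\]
\end{proof}

The next corollary applies, for example, to twisted string bordism.

\begin{corollary}
Let $N$ be an $\MS$-module. Through $\theta$, the complex $(E_2(S,N),d_2)$ is a differential graded module over $(E_2(S,\tmf),d_2)$. In particular, $E_3(S,N)$ is a module over $E_3(S,\tmf)$.
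\end{corollary}

\begin{proof}
Since $\theta$ is a map of comodule algebras, it is multiplicative on $E_2$-pages. Now apply Proposition \ref{prop:d2} and the Leibniz rule for the action of $\MS$ on $N$.
\end{proof}

\subsection{The filtration of the obstruction}

We state the next result for a general spectrum $M$, because we will also apply it to a summand of $\MS$.

\begin{proposition}\label{prop:filt}
Let $T\xrightarrow{f}M\xrightarrow{\pi}\tmf$ be maps of spectra. Suppose that $\pi_*f_*$ has a comodule section, and that $\ker(\pi_*f_*)=\ker(f_*)$. Let $F_M$ be the fiber of $\pi$. Then the boundary map $\partial_M:\tmf\to\Sigma F_M$ has Adams filtration at least $3$.
\end{proposition}

\begin{proof}
Let $F_T$ be the fiber of $\pi f$, and form the map of cofiber sequences
\[
\begin{tikzcd}
F_T\arrow[r]\arrow[d,"h"]&T\arrow[r,"\pi f"]\arrow[d,"f"]&\tmf\arrow[r,"\partial_T"]\arrow[d,equal]&\Sigma F_T\arrow[d,"\Sigma h"]\\
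F_M\arrow[r]&M\arrow[r,"\pi"]&\tmf\arrow[r,"\partial_M"]&\Sigma F_M .
\end{tikzcd}
\]
Both rows give short exact sequences in homology. So $\partial_T$ has filtration at least $1$, and its class in $\Ext^1_{A_*}$ is the class of the extension
\[0\to H_*F_T\to H_*T\to H_*\tmf\to0 .\]
This extension splits, so $\partial_T$ has filtration at least $2$.

The map $f_*$ kills $H_*F_T=\ker(\pi_*f_*)$, and $H_*F_M\to H_*M$ is injective. Hence $h_*=0$, and $h$ has filtration at least $1$. It follows that $\partial_M=\Sigma h\circ\partial_T$ has filtration at least $3$.
\end{proof}

\section{Analyzing the remaining obstructions}\label{sec:remaining}

\begin{definition}
An $A$-module is \emph{concentrated at $P^1_2$} if it is $P^s_t$-acyclic for all $s<t$ with $(s,t)\ne(1,2)$.
\end{definition}

\subsection{The Margolis homology of $\MS$}

The elements $P^s_t$ with $s<t$ and $s+t\le3$ are $Q_0$, $Q_1$, $Q_2$ and $P^1_2$. The others contribute nothing.

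\begin{lemma}\label{lem:high}
If $s<t$ and $s+t\ge4$, then $H_*\tmf$, $H_*\MS$ and $H_*F$ are $P^s_t$-acyclic.
\end{lemma}

\begin{proof}
The class $u=\zeta_t^{2^s}$ lies in $H_*\tmf$. Let $P_t(i)$ be the Milnor basis element dual to $\xi_t^i$, acting on homology by duality. The coproduct formula for $\zeta_t$ gives $P_t(i)u=0$ for $0<i<2^s$, and $P^s_tu=1$. Since $\Delta P^s_t=\sum_iP_t(i)\otimes P_t(2^s-i)$, we get
\[P^s_t(ux)=uP^s_t(x)+x\]
for every $x$. So multiplication by $u$ is a contracting homotopy on $H_*\tmf$. Multiplication by $\theta(u)$ does the same on $H_*\MS$, and $H_*F$ is a summand of $H_*\MS$.
\end{proof}

\subsection{Multiplication by $g$}

Let $g\in\Ext_A^{4,24}(\F_2,\F_2)$ be the class detecting $\bar\kappa\in\pi_{20}S$. The following fact is well known.

\begin{lemma}\label{lem:g}
The restriction of $g$ to the exterior algebra $E(P^1_2)$ is nonzero.
\end{lemma}

\begin{proof}
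The image of $g$ in $\Ext_{A(2)}(\F_2,\F_2)$ is not nilpotent \cite[Chapter 3]{BR}. By \cite{Wilkerson}, a non-nilpotent class restricts nontrivially to one of the maximal elementary sub-Hopf algebras of $A(2)$. These are $E(Q_0,Q_1,Q_2)$ and $E(Q_1,P^1_2,Q_2)$, with cohomology rings $\F_2[v_0,v_1,v_2]$ and $\F_2[v_1,h_{21},v_2]$. The only monomials of bidegree $(4,24)$ in these rings are $v_1v_2^3$ and $h_{21}^4$.

The restriction of $g$ to the first algebra is zero, because $\bar\kappa$ maps to zero in $\pi_*BP\langle2\rangle$ and the Adams spectral sequence of $BP\langle2\rangle$ collapses. Restricting further to $E(Q_1,Q_2)$ shows that $v_1v_2^3$ does not occur in the restriction to the second algebra either. That restriction is therefore $h_{21}^4$.
\end{proof}

\begin{proposition}\label{prop:periodic}
Let $L$ be concentrated at $P^1_2$, and let $L'$ be any $A$-module. Then
\[g:\Ext_A^{s,*}(L,L')\to\Ext_A^{s+4,*+24}(L,L')\]
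is surjective for $s=0$ and bijective for $s\ge1$.
\end{proposition}

\begin{proof}
Let $C_\bullet$ be a minimal free resolution of $\F_2$, and let $\Omega^4\subset C_3$ be the fourth syzygy. Represent $g$ by a surjection $\Omega^4\to\Sigma^{24}\F_2$, with kernel $K$. The $P^1_2$-Margolis homology of $\Omega^4$ is one-dimensional. By Lemma \ref{lem:g}, the surjection is an isomorphism on it. So $K$ is $P^1_2$-acyclic.

By Lemma \ref{lem:tensor} and Theorem \ref{thm:AM}, the module $K\otimes L$ is free, and hence injective. So
\[\Omega^4\otimes L\cong\Sigma^{24}L\oplus(K\otimes L).\]
The complex $C_\bullet\otimes L$ is a free resolution of $L$. For $s\ge1$, multiplication by $g$ is thus the composite of isomorphisms
\[\Ext^s_A(\Sigma^{24}L,L')\cong\Ext_A^s(\Omega^4\otimes L,L')\cong\Ext_A^{s+4}(L,L').\]

For $s=0$, the group $\Ext^4_A(L,L')$ is the quotient of $\Hom_A(\Omega^4\otimes L,L')$ by the maps that extend over $C_3\otimes L$. The projection onto $K\otimes L$ extends, by injectivity. So every class comes from $\Hom_A(\Sigma^{24}L,L')$.
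\end{proof}

\subsection{A vanishing theorem}

We need one differential in the Adams spectral sequence for $\tmf$.

\begin{theorem}[{\cite[Chapters 3 and 5]{BR}}]\label{thm:BR}
The class $g^6$ is zero in $E_4(S,\tmf)$.
\end{theorem}

In the notation of \cite{BR}, we have $d_3(w_2^2)=\beta g^4$ and $\beta\gamma=g^2$, and $\gamma$ is a permanent cycle. So $d_3(\gamma w_2^2)=g^6$.

To pass from this differential to a statement about maps, we use $H\F_2$-synthetic spectra. We grade by stem and filtration. Thus $\tau$ has degree $(0,-1)$, and the boundary map of a cofiber sequence has degree $(-1,1)$. The following facts are from \cite[\S4]{Pst} and \cite[\S9 and Appendix A]{BHS}.
\begin{enumerate}
\item[(a)] The synthetic analogue functor $\nu$ is fully faithful and lax symmetric monoidal.
\item[(b)] There is an isomorphism $[\Sigma^{n,s}\nu Z,\nu W/\tau]\cong\Ext_A^{s,n+s}(H^*W,H^*Z)$ of modules over $\Ext_A(\F_2,\F_2)$.
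\item[(c)] If $W$ is bounded below and $2$-complete, then $\nu W$ is $\tau$-complete.
\item[(d)] If $f$ has Adams filtration at least $s$, then $\nu f$ is divisible by $\tau^s$.
\item[(e)] A permanent cycle in $E_2(S,X)$ that is zero in $E_{r+2}(S,X)$ has a lift to $\pi_{*,*}\nu X$ that is killed by $\tau^r$.
\end{enumerate}

\begin{theorem}\label{thm:vanish}
Let $Z$ be a $\tmf$-module, and let $W$ be a spectrum such that $H^*W$ is concentrated at $P^1_2$. Then every map $Z\to W$ of Adams filtration at least $3$ is null.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:BR} and (e), there is a class $x\in\pi_{120,24}\nu\tmf$ that lifts $g^6$ and satisfies $\tau^2x=0$. The function object $\mathcal M=\mathrm{map}(\nu Z,\nu W)$ is a $\nu\tmf$-module, and it is $\tau$-complete by (c). Let $\mathcal N$ be the cofiber of $x:\Sigma^{120,24}\mathcal M\to\mathcal M$.

Write $\Ext^s$ for $\Ext_A^{s,*}(H^*W,H^*Z)$. By (b), there is an exact sequence
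\[\Ext^{s-24}\xrightarrow{g^6}\Ext^s\to\pi_{*,s}(\mathcal N/\tau)\to\Ext^{s-23}\xrightarrow{g^6}\Ext^{s+1}.\]
By Proposition \ref{prop:periodic}, $\pi_{*,s}(\mathcal N/\tau)=0$ for $s\ge24$.

For $m\ge1$, the fiber of $\mathcal N/\tau^{m+1}\to\mathcal N/\tau^m$ is $\Sigma^{0,-m}\mathcal N/\tau$. So the tower $\{\pi_{*,s}(\mathcal N/\tau^m)\}_m$ is constant for $s\ge23$, and it is zero for $s=24$. Since $\mathcal N$ is $\tau$-complete, the Milnor sequence gives $\pi_{*,24}\mathcal N=0$. The exact sequence
\[\pi_{*,24}\mathcal N\to\pi_{*,1}\mathcal M\xrightarrow{\ x\ }\pi_{*,25}\mathcal M\]
now shows that multiplication by $x$ is injective on $\pi_{*,1}\mathcal M$.

Let $f:Z\to W$ have filtration at least $3$. By (d), $\nu f=\tau^3f'$ for some $f'\in\pi_{0,3}\mathcal M$. The class $\tau^2f'$ lies in $\pi_{0,1}\mathcal M$ and is killed by $x$. So $\tau^2f'=0$, and hence $\nu f=0$. By (a), $f$ is null.
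\end{proof}

\subsection{The spectrum-level statements}

We can now assemble the main theorem.

\begin{theorem}[Main Theorem]\label{thm:main}
There is a map of $A_*$-comodule algebras $\theta:H_*\tmf\to H_*\MS$ with $\sigma_*\theta=1$, and the following statements hold.
\begin{enumerate}
\item The map $\partial:\tmf\to\Sigma F$ has Adams filtration at least $3$.
\item For all $Y$ and $Z$, the map $\theta$ commutes with $d_2$ and induces a natural section of
\[\sigma_*:E_3(Z,\MS\wedge Y)\to E_3(Z,\tmf\wedge Y).\]
\item If $H^*Y$ is free over $E(Q_0,Q_1,Q_2)$, then $\sigma\wedge Y$ has a section.
\item The map $\sigma$ has a section if and only if there are a self-map $\phi$ of $\MS$ and a comodule section $\theta'$ of $\sigma_*$ such that $\phi_*$ and $\theta'\sigma_*$ agree on $Q_i$-Margolis homology for $i=0,1,2$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) follows from Theorem \ref{thm:T} and Proposition \ref{prop:filt}. Part (2) follows from Proposition \ref{prop:d2}.

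For part (3), Lemmas \ref{lem:tensor} and \ref{lem:high} show that $H^*(F\wedge Y)$ is concentrated at $P^1_2$. By part (1), the map $\partial\wedge Y:\tmf\wedge Y\to\Sigma F\wedge Y$ has filtration at least $3$. It is null by Theorem \ref{thm:vanish}, so $\sigma\wedge Y$ has a section.

For part (4), if $s$ is a section of $\sigma$, take $\phi=s\sigma$ and $\theta'=s_*$. Conversely, suppose that $\phi$ and $\theta'$ are given. The ring $[\MS,\MS]$ is profinite, so the powers $\phi^{n!}$ converge to an idempotent $e$ (compare \cite{AK}). Write $e$ as a composite
\[\MS\xrightarrow{\ r\ }M\xrightarrow{\ \ell\ }\MS\]
with $r\ell=1$. Since $\theta'\sigma_*$ is idempotent, $e$ also induces $\theta'\sigma_*$ on $Q_i$-Margolis homology. So $\pi=\sigma\ell:M\to\tmf$ is an isomorphism on $Q_i$-Margolis homology for $i=0,1,2$.

The class $1\in H_0\tmf$ is nonzero in $Q_0$-Margolis homology, so $e$ is the identity on $H_0\MS$. Since $H^*\tmf$ is cyclic, it follows that $\sigma_*e_*=\sigma_*$. Put $f=rj:T\to M$. Then $\pi_*f_*=\sigma_*j_*$. By Theorem \ref{thm:T}, this map has a comodule section, and its kernel is $\ker(j_*)\subset\ker(f_*)$. Proposition \ref{prop:filt} therefore shows that $\partial_M:\tmf\to\Sigma F_M$ has filtration at least $3$.

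The map $\pi_*$ is surjective, and it is an isomorphism on $Q_0$-, $Q_1$- and $Q_2$-Margolis homology. By Lemma \ref{lem:high}, its source and target are $P^s_t$-acyclic when $s<t$ and $s+t\ge4$. So $H^*F_M$ is concentrated at $P^1_2$. By Theorem \ref{thm:vanish}, $\partial_M$ is null. Hence $\pi$ has a section, and composing it with $\ell$ gives a section of $\sigma$.
\end{proof}

\begin{remark}
We have not constructed a self-map as in part (4), and we do not know whether $d_3(\theta)$ vanishes. Conjecture \ref{conj} itself remains open.
\end{remark}

\begin{thebibliography}{BMMS86}

\bibitem[AK89]{AK} J.~F. Adams and N.~J. Kuhn, \emph{Atomic spaces and spectra}, Proc. Edinburgh Math. Soc. 32 (1989).

\bibitem[AM71]{AM} J.~F. Adams and H.~R. Margolis, \emph{Modules over the Steenrod algebra}, Topology 10 (1971).

\bibitem[ABP67]{ABP} D.~W. Anderson, E.~H. Brown and F.~P. Peterson, \emph{The structure of the Spin cobordism ring}, Ann. of Math. 86 (1967).

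\bibitem[AHR10]{AHR} M. Ando, M.~J. Hopkins and C. Rezk, \emph{Multiplicative orientations of $KO$-theory and of the spectrum of topological modular forms}, preprint, 2010.

\bibitem[BM80]{BM} A.~P. Bahri and M.~E. Mahowald, \emph{A direct summand in $H^*(MO\langle8\rangle,\mathbb{Z}_2)$}, Proc. Amer. Math. Soc. 78 (1980).

\bibitem[Bak17]{Baker} A. Baker, \emph{$\mathcal{E}_\infty$ ring spectra and elements of Hopf invariant $1$}, Bol. Soc. Mat. Mex. 23 (2017), arXiv:1503.05902.

\bibitem[BMMS86]{BMMS} R.~R. Bruner, J.~P. May, J.~E. McClure and M. Steinberger, \emph{$H_\infty$ ring spectra and their applications}, Lecture Notes in Math. 1176, Springer, 1986.

\bibitem[BR21]{BR} R.~R. Bruner and J. Rognes, \emph{The Adams spectral sequence for topological modular forms}, Math. Surveys Monogr. 253, Amer. Math. Soc., 2021.

\bibitem[BHS23]{BHS} R. Burklund, J. Hahn and A. Senger, \emph{On the boundaries of highly connected, almost closed manifolds}, Acta Math. 231 (2023).

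\bibitem[CLM76]{CLM} F.~R. Cohen, T.~J. Lada and J.~P. May, \emph{The homology of iterated loop spaces}, Lecture Notes in Math. 533, Springer, 1976.

\bibitem[Dev19]{DevAHR} S.~K. Devalapurkar, \emph{The Ando--Hopkins--Rezk orientation is surjective}, preprint, 2019.

\bibitem[Dev20]{DevThom} S.~K. Devalapurkar, \emph{Higher chromatic Thom spectra via unstable homotopy theory}, arXiv:2004.08951.

\bibitem[GM95]{GM} V. Gorbounov and M. Mahowald, \emph{Some homotopy of the cobordism spectrum $MO\langle8\rangle$}, Contemp. Math. 188, Amer. Math. Soc., 1995.

\bibitem[Koc73]{Kochman} S.~O. Kochman, \emph{Homology of the classical groups over the Dyer--Lashof algebra}, Trans. Amer. Math. Soc. 185 (1973).

\bibitem[LS17]{LS} G. Laures and B. Schuster, \emph{Towards a splitting of the $K(2)$-local string bordism spectrum}, arXiv:1710.03427.

\bibitem[LMS86]{LMS} L.~G. Lewis, J.~P. May and M. Steinberger, \emph{Equivariant stable homotopy theory}, Lecture Notes in Math. 1213, Springer, 1986.

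\bibitem[Mar83]{Margolis} H.~R. Margolis, \emph{Spectra and the Steenrod algebra}, North-Holland, 1983.

\bibitem[Mat16]{Mathew} A. Mathew, \emph{The homology of tmf}, Homology Homotopy Appl. 18 (2016), arXiv:1305.6100.

\bibitem[Pst23]{Pst} P. Pstr\k{a}gowski, \emph{Synthetic spectra and the cellular motivic category}, Invent. Math. 232 (2023).

\bibitem[Sto63]{Stong} R.~E. Stong, \emph{Determination of $H^*(BO(k,\dots,\infty),Z_2)$ and $H^*(BU(k,\dots,\infty),Z_2)$}, Trans. Amer. Math. Soc. 107 (1963).

\bibitem[Tok24]{Tokic} L. Tokic, \emph{$K(2)$-local splittings of finite Galois extensions of $MU\langle6\rangle$ and $M\mathit{String}$}, arXiv:2411.16280.

\bibitem[Wil81]{Wilkerson} C. Wilkerson, \emph{The cohomology algebras of finite dimensional Hopf algebras}, Trans. Amer. Math. Soc. 264 (1981).

\end{thebibliography}

\end{document}
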